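\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Remark}[Thm]{Remark}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\newcommand{\pf}[1]{\par\noindent #1: }
\newcommand{\eop}{\hfill$\blacksquare$\par\vskip1pc}
\title{An inverse problem for a three-dimensional heat equation with a localized heat flux of variable sign}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider the detection of cavities in a heat conductor from one pair of boundary temperature and heat flux. For a flux which is positive on the whole boundary, the enclosure method is known to give the length of the shortest broken path from an exterior point to the boundary by way of strictly convex cavities. We remove the conditions on the sign and on the support of the flux; the path then ends on the support. For instance, in a convex body every non-zero flux which is analytic in time gives this length at every exterior point. The cavities have arbitrary shape, the shortest path may be straight, grazing or degenerate, and the limit is uniform in a whole sector. The only condition is that the surface of the cavities meets the medial axis of the support in a set of zero area. The indicator function is the usual one, maximized over an arbitrarily small ball. Neither the condition nor the ball can be omitted.
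\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^3$ be a bounded domain and $D$ a non-empty open set with $\overline D\subset\Omega$. Both have $C^2$ boundaries, and $G=\Omega\setminus\overline D$ is connected. The unit normal $\nu$ points out of $\Omega$ on $\partial\Omega$ and out of $D$ on $\partial D$. Given $T>0$, a real $\rho\in L^\infty(\partial D)$ and a non-zero $f\in L^2((0,T)\times\partial\Omega)$, let $u\in L^2(0,T;H^1(G))\cap C([0,T];L^2(G))$ be the weak solution of
\begin{equation}\label{heat}
\begin{cases}
(\partial_t-\triangle)u=0&\text{in }(0,T)\times G,\\
\partial_\nu u=f&\text{on }(0,T)\times\partial\Omega,\\
(\partial_\nu+\rho)u=0&\text{on }(0,T)\times\partial D,\\
u(0,\cdot)=0&\text{in }G.
\end{cases}
\end{equation}
Both $D$ and $\rho$ are unknown. We seek information on $D$ from the single pair $(u,f)$ on $(0,T)\times\partial\Omega$.

In the enclosure method of Ikehata \cite{I1}, such information is read off from the exponential behavior of an indicator function. Ikehata and Kawashita \cite{IK} introduced, for $p\notin\overline\Omega$,
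\[
I(\lambda,p)=\int_0^T\!\!\int_{\partial\Omega}e^{-\lambda^2t}\big(\partial_{\nu_y}E_\lambda(y,p)u(t,y)-E_\lambda(y,p)f(t,y)\big)dS_ydt,
\qquad E_\lambda(x,y)=\frac{e^{-\lambda|x-y|}}{2\pi|x-y|}.
\]
For one strictly convex cavity, non-degenerate minimizers and real $\lambda\to\infty$, they proved
\begin{equation}\label{old}
\frac1\lambda\log|I(\lambda,p)|\longrightarrow-\min_{\xi\in\partial D,\ y\in\partial\Omega}\big(|p-\xi|+|\xi-y|\big).
\end{equation}
Kawashita \cite{K}, whose main theorem is our starting point, obtained \eqref{old} for several strictly convex cavities. He allows degenerate minimizers if $|{\rm Im}\,\lambda|\le\delta_1\re\lambda/\log\re\lambda$, and reaches a sector in the non-degenerate case. In both papers \eqref{old} is stated when no minimizing path is a segment. Both also require that
\[
g(y;\lambda)=\int_0^Te^{-\lambda^2t}f(t,y)dt,
\]
multiplied by a power of $\lambda$, be bounded and have a uniformly positive real part on the whole of $\partial\Omega$. As explained in \cite[Section 1.4]{IK}, it would be enough to heat the ends of the minimizing paths, but these are not known beforehand. Other quantities can be extracted with specially designed fluxes \cite{I2}.

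Our purpose is to dispense with this positivity. The flux may be supported on a small set, and may change sign infinitely often and vanish to infinite order at the edge of that set. There is then no leading term to which the Laplace method could be applied. The difficulty is present even without cavities. For sign-changing Dirichlet data, Berti, Magnanini and Marini \cite{BMM} prove Varadhan's formula at the points whose distances to the positive and to the negative set differ, and show that the remaining points can fill an open set.

We now introduce the notation. Let $\Gamma\subset\partial\Omega$ be the smallest closed set such that $f=0$ a.e.\ outside $(0,T)\times\Gamma$. Let $d(x)$ be the length of a shortest path in $\overline\Omega$ from $\Gamma$ to $x$, and put
\[
l(p)=\min_{\xi\in\overline D}\big(|p-\xi|+d(\xi)\big)\qquad(p\in\R^3).
\]
A point $\xi$ attaining this minimum is called a minimizer for $p$. If $\Gamma=\partial\Omega$ and $p\notin\overline\Omega$, then $l(p)$ is the minimum in \eqref{old}. Each value $l(p)$ encloses $D$ in the known set $\{x:|p-x|+d(x)\ge l(p)\}$.

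Fix $\theta_0<\pi/4$, put $\Sigma=\{\lambda:|\arg\lambda|\le\theta_0\}$, and write $\mu=\re\lambda$ and $m(\lambda)=\|g(\cdot;\lambda)\|_{L^2(\partial\Omega)}$. We let $\lambda\to\infty$ in an unbounded set $\Lambda\subset\Sigma$, and assume the following for large $\lambda\in\Lambda$.
\begin{enumerate}
\item[(F.1)] $m(\lambda)\ge e^{-T'\re\lambda^2}$ for some $T'<T$.
\item[(F.2)] Every open subset of $\partial\Omega$ meeting $\Gamma$ contains an open set $V$ such that, for some $\chi\in L^2(V)$ independent of $\lambda$,
\[
\Big|\int_Vg\chi\,dS\Big|\ge\|g\|_{L^2(V)}\ge e^{-o(\mu)}m(\lambda).
\]
\end{enumerate}
The geometric conditions are as follows.
\begin{enumerate}
\item[(G.1)] If $x\in\overline D$ and $y\in\Gamma$ satisfy $|x-y|=\dist(x,\Gamma)$, the segment $(y,x]$ lies in $\Omega$ and is not tangent to $\partial\Omega$ at $y$.
\item[(G.2)] The points of $\partial D$ having more than one nearest point in $\Gamma$ form a set of zero area.
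\item[(G.3)] Some minimizer $\xi\in\partial D$ for $p$ satisfies $\nu_\xi\cdot(p-\xi)>0$ and $(\xi,p]\cap\overline D=\emptyset$, and is the only minimizer on the half-line from $p$ through $\xi$.
\end{enumerate}
Note that (G.1) is automatic if $\Gamma=\partial\Omega$, and also for every $\Gamma$ if $\Omega$ is convex.

\begin{Thm}\label{T1}
Assume (F.1), (F.2) and (G.1). If (G.2) holds, then for every $p\notin\overline\Omega$ and every $0<r<\dist(p,\Omega)$,
\begin{equation}\label{main}
\lim_{\Lambda\ni\lambda\to\infty}\frac1\mu\log\frac{\max_{|q-p|\le r}|I(\lambda,q)|}{m(\lambda)}=r-l(p).
\end{equation}
Without (G.2), formula \eqref{main} holds at every $p\notin\overline\Omega$ satisfying (G.3).
\end{Thm}

\begin{Remark}\label{R1}\rm
(1) Conditions (F.1) and (F.2) hold with $\Lambda=\Sigma$ in each of the following cases.
\begin{enumerate}
\item[(a)] $f$ is any non-zero analytic function $[0,T]\to L^2(\partial\Omega)$, for example any non-zero $f=f(y)$.
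\item[(b)] $f\in C([0,T];L^2(\partial\Omega))$ and $\supp f(0,\cdot)=\Gamma$.
\item[(c)] $\lambda^\beta g$ is bounded in $L^2(\partial\Omega)$ and $\re[\lambda^\beta g]\ge c>0$ for some $\beta\in\R$. This includes the fluxes of \cite{K}.
\end{enumerate}
Indeed, let $V$ meet $\Gamma$. In cases (a) and (b), $\lambda^{2k+2}g\to\partial_t^kf(0,\cdot)$ in $L^2(V)$, where $k$ is the first index for which the limit is not zero on $V$. In case (c), take $\chi$ constant. In all three cases $\log m=O(\log\mu)$, so $m$ can be deleted from \eqref{main}.
\par\noindent
(2) The function $\dist(\cdot,\Gamma)$ is not differentiable at a point with two nearest points. Hence these points, which form the medial axis of $\Gamma$, have zero volume. By Fubini's theorem, almost every translate of any given $D$ satisfies (G.2). If $\Omega$ is a ball and $\Gamma$ is a spherical cap or the whole sphere, the medial axis lies in a line. In that case \eqref{main} holds for all $D$ and all $p$.
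\par\noindent
(3) Under (G.1), condition (G.3) holds whenever no minimizing path is a segment, as assumed in \cite{K}. This is checked in Section \ref{S4}.
\end{Remark}

The next theorem concerns the indicator function itself.

\begin{Thm}\label{T2}
Assume (F.1), (F.2) and (G.1), and put $J_\lambda(p)=\mu^{-1}\log(|I(\lambda,p)|/m(\lambda))$.
\par\noindent
(1) If (G.2) holds, then $J_\lambda\to-l$ in $L^1_{\rm loc}(\R^3\setminus\overline\Omega)$. Along any sequence $\lambda\to\infty$ in $\Lambda$, $\limsup J_\lambda(p)=-l(p)$ for almost every $p\notin\overline\Omega$.
\par\noindent
(2) If $\Lambda\subset\R$, $g\ge0$ on $\partial\Omega\times\Lambda$, and no minimizing path for $p\notin\overline\Omega$ is a segment, then $J_\lambda(p)\to-l(p)$.
\end{Thm}

When (G.1) fails, shortest paths may creep along $\partial\Omega$. We can still treat all fluxes of product form.

\begin{Thm}\label{T3}
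Let $f(t,y)=h(t)\phi(y)$ with arbitrary non-zero $h\in L^2(0,T)$ and $\phi\in L^2(\partial\Omega)$, and let $p\notin\overline\Omega$ satisfy (G.3). Then \eqref{main} holds for a set $\Lambda\subset[1,\infty)$ with $\int_{[1,\infty)\setminus\Lambda}d\lambda/\lambda<\infty$.
\end{Thm}

We do not know whether (G.1) can be dropped for all fluxes satisfying (F.1) and (F.2). Note also that Theorem \ref{T2} recovers \eqref{old} at a prescribed point only for real $\lambda$.

Unlike \cite{IK,K}, we compute no asymptotic expansion. We suppose that $I$ is exponentially smaller than expected on a ball, and follow this smallness backwards along a minimizing path, through the reflection at $\partial D$ and down to $\Gamma$, where it contradicts (F.2). Section \ref{S2} decomposes $I$ and gives upper bounds by Agmon's method \cite{A}. Section \ref{S3} states the estimates along rays, and Section \ref{S4} deduces the theorems. The two main steps, the reflection and the departure from $\Gamma$, are carried out in Sections \ref{S5} and \ref{S6}. Carleman estimates have been used for exponential lower bounds in tunnelling problems, see \cite{DGM,TW}. The use of Hopf's lemma in Section \ref{S6} is borrowed from the proof of Kashiwara's watermelon theorem, see \cite{Sj,DKSU}.

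Finally, we comment on the form of Theorem \ref{T1}. For a sign-changing flux, $I(\lambda,p)$ may vanish for all $\lambda$, so that $r=0$ is impossible. It was noticed in \cite{IK} that reflected and straight paths contribute with opposite signs. Condition (G.2) prevents them from cancelling on an open set. Condition (F.2) prevents $g$ from oscillating ever faster as $\lambda\to\infty$. Section \ref{S7} gives an example of each of these three failures.

\section{Decomposition of the indicator function}\label{S2}

Throughout, $\mu$ is large, and $C,c$ are positive constants independent of $\lambda$. We write $P=\lambda^2-\triangle$ and
\begin{gather*}
|v|_\lambda^2=|\nabla v|^2+|\lambda|^2|v|^2,\qquad\|v\|_{\psi,O}=\big\|e^{\mu\psi}|v|_\lambda\big\|_{L^2(O)},\\
Q_O(v,\varphi)=\int_O(\nabla v\cdot\nabla\overline\varphi+\lambda^2v\overline\varphi)dx.
\end{gather*}
Let $\psi$ be a real Lipschitz function with $|\nabla\psi|\le1$. Since $2|\lambda v||\nabla v|\le|v|_\lambda^2$, for every $\lambda$ with $\mu>0$ we have
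\begin{equation}\label{agmon}
\re\big[\overline\lambda\,Q_O(v,e^{2\mu\psi}v)\big]\ge\mu\int_O(1-|\nabla\psi|)e^{2\mu\psi}|v|_\lambda^2dx.
\end{equation}
For $O=\Omega$ or $G$, the trace inequality gives
\begin{equation}\label{trace}
\|e^{\mu\psi}v\|^2_{L^2(\partial O)}\le C\mu^{-1}\|v\|_{\psi,O}^2.
\end{equation}
Consider $Pv=0$ in $O$ with $\partial_\nu v=k$ on $\partial\Omega$ and, if $O=G$, $(\partial_\nu+\rho)v=k$ on $\partial D$. By the Lax--Milgram theorem this problem is uniquely solvable in $H^1(O)$ for large $\lambda\in\Sigma$, and
\begin{equation}\label{bvp}
\mu^{-1/2}\|v\|_{\psi,O}+\|e^{\mu\psi}v\|_{L^2(\partial O)}\le C\|e^{\mu\psi}k\|_{L^2(\partial O)}.
\end{equation}
To see \eqref{bvp}, apply \eqref{agmon} and \eqref{trace} to $(1-N/\mu)\psi$, with $N$ so large that the term containing $\rho$ is absorbed.

Let $w$ and $w_0$ be the solutions in $G$ and in $\Omega$, respectively, for $k=g/m$ on $\partial\Omega$ and $k=0$ on $\partial D$. Put
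\begin{align*}
A(x)&=\frac12\int_{\partial\Omega}\Big(E_\lambda(y,x)\frac gm-\partial_{\nu_y}E_\lambda(y,x)w\Big)dS_y&&(x\notin\partial\Omega),\\
W(x)&=\frac12\int_{\partial D}(\partial_{\nu_\xi}+\rho)E_\lambda(\xi,x)\,w\,dS_\xi&&(x\notin\overline D).
\end{align*}
By Green's formula, $A+W=w$ in $G$ and $A+W=0$ outside $\overline\Omega$. The function $w_1=m^{-1}\int_0^Te^{-\lambda^2t}u\,dt-w$ solves $Pw_1=-e^{-\lambda^2T}u(T)/m$ with homogeneous boundary conditions. Hence (F.1) gives
\begin{equation}\label{dec}
\frac{I(\lambda,p)}{m}=2W(p)+\int_{\partial\Omega}\partial_{\nu_y}E_\lambda(y,p)w_1dS_y,\qquad\|w_1\|_{H^1(G)}=O(e^{-c\mu^2}).
\end{equation}
By \eqref{bvp}, $e^{\mu d}w$ is bounded in $L^2(\partial D)$. Therefore, locally uniformly outside $\overline D$,
\begin{equation}\label{upper}
|W|+|\nabla W|\le C\mu^2e^{-\mu l}.
\end{equation}

To discuss lower bounds, fix a sequence $\lambda\to\infty$ in $\Lambda$. For functions $v=v(\cdot;\lambda)$ on an open set $O$ and $x\in\overline O$, define the exponent along this sequence by
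\[
\E_v(x)=\sup\big\{a:\|v\|_{H^1(O\cap B(x,\varrho))}=O(e^{-a\mu})\text{ for some }\varrho>0\big\}.
\]
A quantity which is $O(e^{-c\mu})$ is called negligible. We use the following facts without comment. The function $\E_v$ is lower semicontinuous, and $\E_{v+v'}\ge\min(\E_v,\E_{v'})$. If $\psi$ is continuous and $K$ is compact, then $\psi<\E_v$ on $K$ if and only if $\|v\|_{\psi,O\cap K'}$ is negligible for some neighborhood $K'$ of $K$. If $Pv=0$ near $x$, interior estimates allow us to replace the $H^1$ norm in the definition by the $L^2$ norm or the maximum norm.

Let $d_G\ge d$ be the distance from $\Gamma$ measured in $\overline G$, and put $d^*(x)=\min_{y\in\partial\Omega}(l(y)+|y-x|)$. Since $l$ is $1$-Lipschitz, $d^*\ge l$.

\begin{Lemma}\label{L1}
We have $\E_{w_0}\ge d$ and $\E_{A-w_0}\ge d^*$ in $\Omega$, $\E_w\ge d_G$ on $\overline G$, and $\E_W\ge l$ on $\R^3\setminus D$.
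\end{Lemma}
\pf{Proof}Near $\partial\Omega$ we have $A=w-W$, so $A-w_0$ solves the problem in $\Omega$ with $k=-\partial_\nu W$. The first three bounds thus follow from \eqref{bvp} and \eqref{upper}. The last follows from \eqref{upper} outside $\overline D$. On $\partial D$, use $W=w-w_0-(A-w_0)$ and $l\le\min(d,d^*)$.\eop

\section{Estimates along rays}\label{S3}

A real $C^2$ function $\Phi$ is called a Carleman weight on a compact set $K$ if, on $K$,
\begin{equation}\label{pc}
\Phi''(\eta,\eta)+\Phi''(\nabla\Phi,\nabla\Phi)>0
\end{equation}
for all $\eta\in\R^3$ and $\gamma\in[-1,1]$ satisfying
\begin{equation}\label{char}
|\eta|^2=|\nabla\Phi|^2-1+\gamma^2,\qquad\eta\cdot\nabla\Phi=-\gamma.
\end{equation}
The following estimate is classical for smooth weights (see \cite{LL}). The $C^2$ case is proved in the Appendix.

\begin{Lemma}\label{carl}
If $\Phi$ is a Carleman weight on $K$, then $\mu^{1/2}\|v\|_{\Phi,\R^3}\le C\|e^{\mu\Phi}Pv\|_{L^2}$ for all large $\lambda\in\Sigma$ and all $v\in H^2(\R^3)$ supported in $K$.
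\end{Lemma}

We shall use the radial functions
\[
\Psi_{q,R,\eps}(z)=R-t+\frac\eps2\Big(\frac{R^3}{t^2}-R\Big),\qquad t=|z-q|.
\]
The gradient has length $\sigma=1+\eps R^3t^{-3}$. The Hessian has the radial eigenvalue $3(\sigma-1)/t$ and the tangential eigenvalue $-\sigma/t$. If $\eta_1$ is the radial component of $\eta$, then \eqref{char} gives $|\eta|^2-\eta_1^2=(\sigma^2-1)(1+\eta_1^2)$. So the left side of \eqref{pc} is at least
\[
t^{-1}(\sigma-1)(1+\eta_1^2)\big(3-\sigma(\sigma+1)\big).
\]
Thus $\Psi_{q,R,\eps}$ is a Carleman weight wherever $1<\sigma\le5/4$, and hence outside any given ball about $q$ if $\eps>0$ is small.

\begin{Prop}\label{P1}
Suppose that $Pv=0$ and $\E_v\ge\psi$ near a segment $[x_0,x_1]$, where $\psi$ is Lipschitz, $|\nabla\psi|\le1$ and $\psi(x_1)-\psi(x_0)=|x_1-x_0|$. If $\E_v(x_1)>\psi(x_1)$, then $\E_v>\psi$ on $[x_0,x_1]$.
\end{Prop}
\pf{Proof}It suffices to treat the point $x_0\neq x_1$, and we may assume $x_0=0$ and $\psi(0)=0$. Let $U$ be a thin convex neighborhood of the segment. Choose $q\in(0,x_1)$ near $x_1$, and $\varrho>0$, such that $\E_v>\psi$ on $\overline{B(q,2\varrho)}\subset U\setminus\{0\}$. Put $R=|q|$ and $\Psi_\eps=\Psi_{q,R,\eps}$. In $U$,
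\[
\psi(z)\ge|x_1|-|z-x_1|\ge\Psi_0(z),
\]
and the second inequality is strict unless $q\in[z,x_1]$. Take $\chi\in C_0^\infty(U\setminus\overline{B(q,\varrho)})$ equal to $1$ near $[0,q]\setminus B(q,2\varrho)$. On the compact set $\supp\nabla\chi\cap\overline{B(q,R)}$ we have $\Psi_0<\E_v$, hence $\Psi_\eps<\E_v$ for small $\eps>0$. On the rest of $\supp\nabla\chi$ we have $\Psi_\eps<\Psi_0\le\E_v$. Thus $\|e^{\mu\Psi_\eps}P(\chi v)\|_{L^2}$ is negligible, and Lemma \ref{carl} gives $\E_v(0)>\Psi_\eps(0)=0$.\eop

Let $x\notin\overline D$. A minimizer $\xi$ for $x$ is called \emph{last} if $(\xi,x]\cap\overline D=\emptyset$. Then $\xi\in\partial D$, and we put
\[
\omega=\frac{x-\xi}{|x-\xi|},\qquad\omega^*=\omega-2(\omega\cdot\nu_\xi)\nu_\xi .
\]
Clearly $\omega\cdot\nu_\xi\ge0$, and $\xi$ is a last minimizer for every point of $(\xi,x]$. Let $\Theta(\xi)$ be the set of directions in which shortest paths from $\Gamma$ arrive at $\xi$. If $\overline{B(\xi,\varrho)}\subset\Omega$, then
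\begin{equation}\label{local}
d(z)=\min_{|y-\xi|=\varrho}(d(y)+|z-y|)\qquad(z\in B(\xi,\varrho)),
\end{equation}
and for $z=\xi$ the minimum is attained exactly at $y=\xi-\varrho\theta$, $\theta\in\Theta(\xi)$. For such $y$, the function $|z-y|+|z-x|$ on $\partial D$ has a local minimum at $\xi$. Hence $\theta$ and $\omega$ have the same tangential part, that is,
\begin{equation}\label{snell}
\Theta(\xi)\subset\{\omega,\omega^*\}.
\end{equation}
We introduce the open set
\[
\N=\{x\notin\overline D:\E_W(x)>l(x)\}.
\]
By Proposition \ref{P1}, if $\xi$ is a last minimizer for $x\in\N$, then $(\xi,x]\subset\N$. The next proposition continues this across a reflection. It is proved in Section \ref{S5}.

\begin{Prop}\label{P2}
Let $\xi$ be a last minimizer for $x\in\N$. If $\omega\cdot\nu_\xi>0$, $\Theta(\xi)=\{\omega^*\}$ and $d^*(\xi)>d(\xi)$, then $\E_{w_0}(\xi)>d(\xi)$.
\end{Prop}

This conclusion will be contradicted by the following lower bounds, proved in Section \ref{S6}.

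\begin{Prop}\label{P3}
(1) Assume (F.2). Let $y\in\Gamma$ be a nearest point to $x\in\Omega$, and suppose that $(y,x]$ lies in $\Omega$ and is not tangent to $\partial\Omega$ at $y$. Then $\E_{w_0}(x)=d(x)=|x-y|$ along every sequence $\lambda\to\infty$ in $\Lambda$.
\par\noindent
(2) Let $f$ be as in Theorem \ref{T3} and $\overline{B(x,\varrho)}\subset\Omega$. There is a set $\Lambda\subset[1,\infty)$, with complement of finite logarithmic measure, on which (F.1) holds and $\lambda^{-1}\log\|w_0\|_{L^2(B(x,\varrho))}\to\varrho-d(x)$.
\end{Prop}

We also record that, for non-zero vectors $X$ and $Y$,
\begin{equation}\label{tri}
|X|+|Y|-|X+Y|\ge\frac{|X||Y|}{2(|X|+|Y|)}\Big|\frac X{|X|}-\frac Y{|Y|}\Big|^2,
\end{equation}
as one sees by expanding $(|X|+|Y|)^2-|X+Y|^2$.

\section{Proofs of the main theorems}\label{S4}

We begin with three consequences of (G.1). First, by compactness and transversality, (G.1) remains true for $x$ near $\overline D$. So Proposition \ref{P3} gives, under (F.2),
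\begin{equation}\label{sat}
\E_{w_0}=d=\dist(\cdot,\Gamma)\le l\qquad\text{near }\overline D.
\end{equation}
Second, if $\xi$ is a minimizer for $x\notin\overline D$ and $\xi'\in(\xi,x]\cap\overline D$, then $d(\xi')\le d(\xi)+|\xi'-\xi|$, and equality holds by minimality. Thus $\xi'$ is a minimizer, and the minimizing path through $\xi$ is a segment. In particular, a minimizer closest to $x$ is last. If no minimizing path for $p$ is a segment, it follows that every minimizer is last and is alone on its half-line. By \eqref{snell} it also satisfies $\omega\cdot\nu_\xi>0$. This proves (3) of Remark \ref{R1}. Third,
\begin{equation}\label{dstar}
d^*>d\qquad\text{on, and hence near, }\overline D.
\end{equation}
Otherwise there are $\xi,\xi'\in\overline D$, $y\in\partial\Omega$ and $y'\in\Gamma$ with $|y'-\xi'|+|\xi'-y|+|y-\xi|\le\dist(\xi,\Gamma)$. Then $y'$ is nearest to $\xi$ and $y\in(y',\xi]$, contrary to (G.1).

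\begin{Lemma}\label{L2}
Under (F.2), (G.1) and (G.2), the set $\N$ is empty for every sequence $\lambda\to\infty$ in $\Lambda$.
\end{Lemma}
\pf{Proof}\emph{Step 1.} Let $\xi$ be a last minimizer for $x\in\N$. By Proposition \ref{P2}, \eqref{sat} and \eqref{dstar}, the case $\Theta(\xi)=\{\omega^*\}$ with $\omega^*\ne\omega$ does not occur. Suppose that $\Theta(\xi)=\{\omega\}$, so that $\xi$ has a unique nearest point $y\in\Gamma$, and that $[y,\xi]$ meets $D$. Then $d_G(\xi)>d(\xi)$. At points of $(\xi,x]$ near $\xi$, each of $w$, $W$ and $A-w_0$ has exponent greater than $d$. So has $w_0=w-W-(A-w_0)$, contrary to \eqref{sat}. By \eqref{snell}, only two types remain:
\begin{itemize}
\item \emph{grazing}: $\omega\cdot\nu_\xi=0$, $\Theta(\xi)=\{\omega\}$, and $[y,x]\cap D=\emptyset$ for $y=\xi-d(\xi)\omega$;
\item \emph{double}: $\omega\cdot\nu_\xi>0$ and $\Theta(\xi)=\{\omega,\omega^*\}$.
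\end{itemize}

We also need a continuity property. Let $z\to x'\in(\xi,x)$, and let $\xi'$ be a limit of last minimizers for $z$. Then $\xi'$ is a minimizer for $x'$, and
\[
d(\xi')+|\xi'-x'|+|x'-x|=l(x)\le d(\xi')+|\xi'-x|.
\]
Hence $\xi'=\xi-t\omega$ with $t\ge0$, and the corresponding directions tend to $\omega$. If $\omega\cdot\nu_\xi>0$, then $t=0$, since otherwise the approximating segments would meet $D$.

\emph{Step 2.} We show that if $\N\ne\emptyset$, some point of $\N$ has a double last minimizer. Suppose that $\xi=0$ is grazing for $x\in\N$. Fix $0<\tau<\min(|x|/2,\dist(D,\Gamma))$, and put $x_\eps=\tau\omega-\eps\nu_0$, which lies in $\N$ for small $\eps>0$. In this step $C$ is independent of $\tau$ and $\eps$. The segment $[y,x_\eps]$ crosses the inner normal at $0$ inside $D$, so
\[
l(x_\eps)\le|x_\eps-y|\le d(0)+\tau+C\eps^2.
\]
Let $\xi_\eps=x_\eps-t_\eps\omega_\eps$, with $|\omega_\eps|=1$, be a last minimizer for $x_\eps$. By Step 1, $t_\eps>\tau/2$ for small $\eps$. Put $X=\tau\omega_\eps/2$ and $Y=x-x_\eps$. Then
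\[
d(0)+|x|=l(x)\le l(x_\eps-X)+|X+Y|=l(x_\eps)-|X|+|X+Y|.
\]
Since $|Y|\le|x|-\tau+C\eps^2$, we obtain $|X|+|Y|-|X+Y|\le C\eps^2$. By \eqref{tri}, $|\omega_\eps-\omega|\le C\eps\tau^{-1/2}$. So the point $x_\eps-\tau\omega_\eps$ is within $C\eps\tau^{1/2}$ of $-\eps\nu_0$, and it lies in $D$ if first $\tau$ and then $\eps$ are small. If $\xi_\eps$ were grazing, this point would lie on its segment from $\Gamma$ to $x_\eps$, which avoids $D$. Hence $\xi_\eps$ is double.

\emph{Step 3.} Let $\xi$ be double for $x\in\N$, and let $B\subset\N$ be a small ball about a point of $(\xi,x)$. By Step 1, each last minimizer $\xi'$ of each $z\in B$ is close to $\xi$, and its direction $\omega'$ is close to $\omega$. Hence $\xi'$ is double. By (G.2), the set $K$ of these points $\xi'$ has zero area.

For $\eta\in\partial D$ and $y'=\xi'-d(\xi')\omega'\in\Gamma$ we have $l(z)-|z-\eta|\le d(\eta)\le|\eta-y'|$. At $\eta=\xi'$ both bounds have value $d(\xi')$ and gradient $\omega'$. Thus, with a uniform constant,
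\[
|d(\eta)-d(\xi')-\omega'\cdot(\eta-\xi')|\le C|\eta-\xi'|^2.
\]
For a second pair $(\xi'',\omega'')$, three applications of this inequality give
\[
|(\omega'-\omega'')\cdot(\eta-\xi'')|\le C(|\xi'-\xi''|^2+|\eta-\xi''|^2)\qquad(\eta\in\partial D).
\]
So the part of $\omega'-\omega''$ tangent to $\partial D$ at $\xi''$ is $O(|\xi'-\xi''|)$. The normal components of these unit vectors are bounded below, whence $|\omega'-\omega''|\le C|\xi'-\xi''|$. Therefore $B$ is contained in the image of the null set $K\times[0,C]$ under the Lipschitz map $(\xi',t)\mapsto\xi'+t\omega'$. This is impossible.\eop

\pf{Proof of Theorems \ref{T1} and \ref{T3}}Under (G.3), let $\xi$ be the minimizer given there. Otherwise let $\xi$ be any last minimizer for $p$. For Theorem \ref{T3}, take $\Lambda$ from (2) of Proposition \ref{P3} for a ball $B(\xi,\varrho)$.

The upper bound in \eqref{main} follows from \eqref{dec} and \eqref{upper}. If the lower bound fails, then along some sequence $\E_W\ge l(p)-r+2\eps$ in $B(p,r)$, where $0<\eps<r$. The point of $[\xi,p]$ at distance $r-\eps$ from $p$ then belongs to $\N$. Under (G.1) and (G.2) this contradicts Lemma \ref{L2}.

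Assume now (G.3). If $\omega\in\Theta(\xi)$, then $\xi-t\omega\in D$ is another minimizer for small $t>0$. So $\Theta(\xi)=\{\omega^*\}$. If $d^*(\xi)\le d(\xi)$, there are $\xi'\in\overline D$ and $y\in\partial\Omega$ with
\[
d(\xi')+|\xi'-y|+|y-\xi|+|\xi-p|\le l(p),
\]
and $\xi'$ is another minimizer on the half-line. So $d^*(\xi)>d(\xi)$, and Proposition \ref{P2} gives $\E_{w_0}(\xi)>d(\xi)$. Under (G.1) this contradicts \eqref{sat}, which proves Theorem \ref{T1}.

In the setting of Theorem \ref{T3}, Proposition \ref{P1} gives $\E_{w_0}>d(\xi)-\varrho$ at $\xi-\varrho\omega^*$. At all other points of $\overline{B(\xi,\varrho)}$ we have $\E_{w_0}\ge d>d(\xi)-\varrho$. This contradicts the choice of $\Lambda$.\eop

\pf{Proof of Theorem \ref{T2}}(1) Let $p$ range over a compact set $K\subset\R^3\setminus\overline\Omega$, and let $r$ be small. By \eqref{dec} and the formula for $W$, $I(\lambda,\cdot)$ extends holomorphically to $\{z\in\C^3:|z-p|<4r\}$. There $H=J_\lambda+l(p)-C_1r\le0$ for large $\lambda$, where $C_1$ is independent of $p$ and $r$. By \eqref{main}, $H(q)\ge-C_1r$ at some real $q=q(\lambda)$ with $|q-p|\le r$.

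A subharmonic function $H_0\le0$ in the unit disc satisfies $\int_0^{2/3}|H_0(t)|dt\le C|H_0(0)|$, by the Riesz representation and Harnack's inequality. Apply this to $H(q+3rte)$ for real unit vectors $e$, and integrate in polar coordinates about $q$. We get $\int_{B(p,r)}|J_\lambda+l|dx\le Cr^4$ for large $\lambda$. Covering $K$ by $O(r^{-3})$ such balls gives $\limsup\|J_\lambda+l\|_{L^1(K)}\le Cr$, and we let $r\to0$. The last assertion follows from \eqref{dec}, \eqref{upper} and the existence of an a.e.\ convergent subsequence.

(2) Testing the equation with the negative part of $w$ gives $w\ge0$. As shown above, (G.3) holds, and $\nu_\xi\cdot(p-\xi)\ge c$ on a neighborhood $S\subset\partial D$ of the set of minimizers. Put $M=\int_Se^{-\mu|\xi-p|}w\,dS_\xi$. The formula for $W$ gives
\[
\max_{|q-p|\le r}|W(q)|\le C\mu e^{\mu r}\big(M+e^{-\mu(l(p)+c)}\big),\qquad W(p)\ge c\mu M-C\mu e^{-\mu(l(p)+c)}.
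\]
By \eqref{main}, the first inequality forces $M\ge e^{-\mu(l(p)+o(1))}$. The second then gives the required lower bound.\eop

\section{The reflection at the cavities}\label{S5}

In this section we prove Proposition \ref{P2}. Near $\partial D$, $W$ equals the mirror image of $A$ up to a relative error $O(\mu^{-1})$. This is far from exponential accuracy. We shall use it only in a layer of thickness $O(\mu^{-1}\log\mu)$, where it suffices to join a Carleman estimate for $W$ to one for $A$.

We take $\xi=0$, multiply all solutions by $e^{\mu d(0)}$, and subtract $d(0)$ from $d$, $d^*$ and $l$. By Lemma \ref{L1}, $\E_A\ge d$ near $0$, and it is enough to show that $\E_A(0)>0$. Put $a=\omega\cdot\nu_0>0$ and $\ell(z)=|x|-|z-x|$. Then $\ell\le l$ everywhere, and $l\le d$ on $\partial D$. Let $s$ be the signed distance to $\partial D$, positive in $G$. It is $C^2$ near $0$. The projection $\pi(z)=z-s\nabla s$ and the reflection $\mathcal R(z)=z-2s\nabla s$ are $C^1$, and the differential of $\mathcal R$ is an orthogonal matrix up to $O(|s|)$.

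\vskip6pt\noindent\emph{Step 1: the weight for $W$.}
Fix $R<|x|/2$ so small that $B_0=\overline{B(0,2R)}\subset\Omega$, $s\in C^2(B_0)$, $-t\omega\in D$ for $0<t\le2R$, and $\dist(z,\R\omega)\ge c|z|$ on $\partial D\cap B_0$. For $b\ge0$ put $\eta=\omega+b\nu_0$ and $\Psi^b=\Psi_{R\eta/|\eta|,R,|\eta|-1}$. Then $\Psi^b(0)=0$ and $\nabla\Psi^b(0)=\eta$. We have $\Psi^0\le\ell$, strictly off the half-line $\{t\omega:t\le R\}$.

On $\partial D\cap B_0$, \eqref{tri} gives $\Psi^0\le\ell-c|z|^2$. There we also have $|\Psi^b-\Psi^0|\le Cb|z|^2$, because $\nu_0\cdot z=O(|z|^2)$. Since $R\omega\in\N$, we can choose $\varrho<R/4$ with $\overline{B(R\omega,2\varrho)}\subset\N$. Take $\chi_0\in C_0^\infty(B(0,2R)\setminus\overline{B(R\omega,\varrho)})$ equal to $1$ on $B(0,3R/2)\setminus B(R\omega,2\varrho)$. Then $\Psi^0<\E_W$ on $\supp\nabla\chi_0\setminus D$. Hence we can fix $b>0$ such that $\Psi=\Psi^b$ is a Carleman weight on $\supp\chi_0$ and
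\begin{equation}\label{w1}
\Psi<\E_W\ \text{ on }\supp\nabla\chi_0\setminus D,\qquad\Psi<\ell\ \text{ on }\partial D\cap B_0\setminus\{0\}.
\end{equation}

\vskip6pt\noindent\emph{Step 2: the weights for $A$.}
Put $\eps=\min(a,b)/20$ and
\[
\Phi=\Psi-(2a+b+\eps)s+Ns^2,\qquad\psi_\alpha=\Psi\circ\pi+\alpha s\quad(\alpha\in\R).
\]
All these functions coincide with $\Psi$ on $\partial D$, and $\psi_\alpha\circ\mathcal R=\psi_{-\alpha}$. At $0$, the gradient $\nabla\Phi=\omega^*-\eps\nu_0$ does not depend on $N$, while the term $Ns^2$ adds at least $2Na^2$ to the left side of \eqref{pc}. We fix $N$ so large that $\Phi$ is a Carleman weight near $0$. Also $|\nabla\psi_\alpha(0)|^2=1-a^2+\alpha^2$. Finally, the minimum point in \eqref{local} is unique for $z=0$, which implies
\[
d(z)-d(z')=\omega^*\cdot(z-z')+o(|z-z'|)\qquad(z,z'\to0).
\]

Let $U=\{|\pi(z)|<r_0,\ |s|<r_0\}$ and $U^\pm=U\cap\{\pm s>0\}$. For small $r_0$, the following hold on $\overline U$. The function $\chi_0$ equals $1$, $\Phi$ is a Carleman weight, and $|\nabla\psi_\alpha|\le1-c$ for $|\alpha|\le a-\eps$. Moreover, each of
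\[
\Psi-\psi_{a+b},\qquad\Phi-\psi_{-a-\eps},\qquad d-d\circ\pi+as,\qquad\ell-\ell\circ\pi-as
\]
is bounded in modulus by $\eps|s|/4$. With \eqref{w1}, this gives
\begin{equation}\label{w2}
\begin{gathered}
\Phi<\E_A\ \text{ and }\ \psi_{a-\eps}<\E_W\quad\text{on }\overline{U^+}\setminus\{0\},\\
\psi_{-a+\eps}<\E_A\quad\text{on }\overline{U^-}\setminus\{0\}.
\end{gathered}
\end{equation}
Take $\chi\in C_0^\infty(U)$ equal to $1$ near $0$. By \eqref{w2}, the region where $\chi\ne1$ contributes only negligible terms in Step 3. Let $\kappa\in C^\infty(\R)$ equal $0$ on $(-\infty,1/2]$ and $1$ on $[1,\infty)$. A commutator of $P$ with $\kappa(\pm\mu s+{\rm const})$, applied to $v$, is bounded by $C\mu|v|_\lambda$. Put
\begin{gather*}
s_0=\frac{2\log\mu}{b\mu},\qquad S_t=U\cap\{t<s<t+\mu^{-1}\},\qquad\tilde A=A\circ\mathcal R,\qquad Z=W-\tilde A,\\
X=\|A\|_{\Phi,U\cap\{s>-s_0\}},\qquad Y=\|\tilde A\|_{\psi_{a-\eps},U^+}.
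\end{gather*}
The symbol $\lesssim$ means inequality up to a constant factor and a negligible term. Where $|s|\le\mu^{-1}$, all our weights give equivalent norms.

\vskip6pt\noindent\emph{Step 3: four estimates.}
If $|\nabla\psi|\le1-c$ and $v\in H^2$ has compact support, \eqref{agmon} gives $\mu\|v\|_{\psi,\R^3}\le C\|e^{\mu\psi}Pv\|_{L^2}$. For $v=\chi\kappa(-\mu s)A$ and $\psi=\psi_{-a+\eps}$, this yields
\begin{equation}\label{e1}
Y\lesssim X.
\end{equation}

Next let $\varphi\in H^1(G)$ vanish outside a compact subset of $U$. The boundary condition for $w=A+W$ reads $Q_G(A+W,\varphi)=\int_{\partial D}\rho w\overline\varphi\,dS$. Since $PA=0$ in $U$, we also have $Q_G(A,\varphi)+Q_D(A,\varphi\circ\mathcal R)=0$. Subtracting, and changing variables by $\mathcal R$, we obtain
\[
\Big|Q_G(Z,\varphi)-\int_{\partial D}\rho(Z+2\tilde A)\overline\varphi\,dS\Big|\le C\int_{U^+}s|\tilde A|_\lambda|\varphi|_\lambda dz.
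\]
Take $\psi=\psi_{a-2\eps}$ and $\varphi=e^{2\mu\psi}\chi^2Z$. From \eqref{agmon}, \eqref{trace} and $se^{-\eps\mu s}\le C\mu^{-1}$ it follows that
\[
\|\chi Z\|^2_{\psi,U^+}\lesssim\mu^{-1}\big(\|\chi Z\|_{\psi,U^+}+Y\big)\|\chi Z\|_{\psi,U^+}.
\]
Hence
\begin{equation}\label{e2}
\|Z\|_{\psi_{a-2\eps},U^+}\lesssim\mu^{-1}Y.
\end{equation}

Now apply Lemma \ref{carl} with the weight $\Psi$ to $\chi_0\kappa(\mu s)W$. By \eqref{w1}, the terms containing derivatives of $\chi_0$ are negligible, and so is the part of the layer $0<s<\mu^{-1}$ outside $U$. Using $W=\tilde A+Z$ and \eqref{e2}, we get
\begin{equation}\label{e3}
\|W\|_{\Psi,U^+}\lesssim\mu^{1/2}\|W\|_{\Psi,S_0}\lesssim\mu^{1/2}Y.
\end{equation}

Last, apply Lemma \ref{carl} with the weight $\Phi$ to $\chi\kappa(\mu(s+s_0)+1)A$. The terms containing derivatives of $\chi$ are negligible, because $s_0\to0$ and $\Phi<\E_A$ on $\supp\nabla\chi\cap\overline{U^+}$. Since $\Phi\circ\mathcal R\le\psi_{a+2\eps}$ on $U^+$,
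\begin{equation}\label{e4}
X\lesssim\mu^{1/2}\|\tilde A\|_{\psi_{a+2\eps},S_{s_0}}.
\end{equation}

\vskip6pt\noindent\emph{Step 4: conclusion.}
On $S_{s_0}$, $e^{\mu s}$ is comparable to $\mu^{2/b}$, and
\[
\psi_{a+2\eps}\le\psi_{a-2\eps}+\tfrac15bs,\qquad\psi_{a+2\eps}\le\Psi-\tfrac{17}{20}bs.
\]
Insert $\tilde A=W-Z$ in \eqref{e4}. By \eqref{e2}, \eqref{e3} and \eqref{e1},
\[
X\lesssim\mu^{1/2}\big(\mu^{2/5}\mu^{-1}+\mu^{-17/10}\mu^{1/2}\big)Y\lesssim\mu^{-1/10}X.
\]
Thus $X$ is negligible, and so is $Y$. These two norms control $A$ on both sides of $\partial D$, with weights vanishing at $0$. Hence $\E_A(0)>0$, which proves Proposition \ref{P2}.\eop

\section{Estimate of the solution without cavities}\label{S6}

In this section we prove Proposition \ref{P3}. Let $\delta=\dist(\cdot,\partial\Omega)$. Choose $t_0>0$ such that on $\overline\Omega\cap\{\delta\le t_0\}$ the function $\delta$ is $C^2$ and nearest boundary points are unique. We first treat normal rays.

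\begin{Lemma}\label{L3}
Under (F.2), $\E_{w_0}(y-t\nu_y)\le t$ for all $y\in\Gamma$ and $0<t<t_0$, along every sequence $\lambda\to\infty$ in $\Lambda$.
\end{Lemma}
\pf{Proof}Take $V$ and $\chi$ from (F.2), with $V$ in a small neighborhood of $y$. Let $v$ be the solution in $\Omega$ with $k=1_Vg/\|g\|_{L^2(V)}$. By density, we may replace $\chi$ by a function in $C_0^\infty(\R^3)$ with $\supp\chi\cap\partial\Omega\subset V$ and $|\int\chi k\,dS|\ge1/2$. From \eqref{agmon} and \eqref{trace} with $\psi=0$ we get $\|v\|_{L^2(\partial\Omega)}\le C\mu^{-1}$. Then \eqref{agmon} with $\psi=(1-\mu^{-1})\delta$ gives $\|v\|_{\delta,\Omega}\le C$.

For small $\eps>0$ let $\varphi=\chi\,(1-\kappa(\delta/2\eps))\cosh(\lambda\delta)$, with $\kappa$ as in Section \ref{S5}. Green's formula gives
\[
\int_{\partial\Omega}\chi k\,dS=\int_{\partial\Omega}v\,\partial_\nu\chi\,dS+\int_\Omega vP\varphi\,dx.
\]
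Since $|\nabla\delta|=1$, we have $|P\varphi|\le C\mu e^{\mu\delta}$ where $\delta<\eps$, with $C$ independent of $\eps$. The same bound, with a constant $C_\eps$, holds on $K=\Omega\cap\supp\chi\cap\{\eps\le\delta\le2\eps\}$. Hence
\[
\tfrac12\le C\mu^{-1}+C\eps^{1/2}+C_\eps\|v\|_{\delta,K}.
\]
So for small $\eps$ there is $z\in K$ with $\E_v(z)\le\delta(z)$, and its nearest boundary point $y'$ lies in $V$.

Write $w_0=m^{-1}\|g\|_{L^2(V)}v+v'$. By \eqref{bvp}, $\E_{v'}(z)\ge\dist(z,\partial\Omega\setminus V)>\delta(z)$. By the second inequality in (F.2), $\E_{w_0}(z)\le\delta(z)$. Proposition \ref{P1} with $\psi=\delta$ then gives $\E_{w_0}(y'-t\nu_{y'})\le t$, provided $2\eps<t$. As $y'$ is arbitrarily close to $y$, lower semicontinuity completes the proof.\eop

\pf{Proof of (1) of Proposition \ref{P3}}Choose coordinates in which the given nearest point is $0$, $-\nu_0=e_3$, and $x/|x|=(\tau_0,0,\sqrt{1-\tau_0^2})$ with $0\le\tau_0<1$. Suppose that $\E_{w_0}(x)>|x|$. Passing to a subsequence, we assume $\lambda/\mu\to\zeta$, where $\re\zeta=1$. For small $r>0$, to be fixed below, put
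\[
z(\tau)=r\big(\tau,0,\sqrt{1-\tau^2}\big).
\]
By Proposition \ref{P1}, $\E_{w_0}(z(\tau_0))>r$, while $\E_{w_0}(z(0))\le r$ by Lemma \ref{L3}. Thus $\tau_0>0$. We shall compare these two points by letting $\tau$ be complex.

Write $d_e=\dist(\cdot,\Gamma)$. For $y\in\partial\Omega$ we have $|y_3|\le C|y|^2$. For $y\in\Gamma$, the inequality $|y-x|\ge|x|$ then gives $y_1\le C|y|^2$. A point of $\Gamma$ nearest to $y$ has modulus at most $2|y|$. Hence
\begin{equation}\label{edge}
d_e(y)\ge\max(y_1,0)-C|y|^2\qquad(y\in\partial\Omega).
\end{equation}
For $y\in\partial\Omega$ and complex $\tau$ near $[0,\tau_0]$, put $\beta=\re(\zeta\tau)$, $\beta_\pm=\max(\pm\beta,0)$ and
\[
F(y,\tau)=\re\Big[\zeta\Big(\sqrt{(z(\tau)-y)\cdot(z(\tau)-y)}-r\Big)\Big]+d_e(y).
\]
We claim that for small $r$ there is a bounded convex neighborhood $O\subset\C$ of $[0,\tau_0]$ such that
\begin{equation}\label{phase}
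F(y,\tau)\ge-\beta_-^2\qquad(y\in\partial\Omega,\ \tau\in O).
\end{equation}
Taylor's formula at $y=0$ and \eqref{edge} give
\[
F\ge\max(y_1,0)-\beta y_1+\frac{\re[\zeta(1-\tau^2)]y_1^2+y_2^2}{2r}-C|y|^2-C_r|y|^3,
\]
with $C$ independent of $r$. Near $[0,\tau_0]$ we have $\beta\le1$ and $\re[\zeta(1-\tau^2)]\ge(1-\tau_0^2)/2$. So if $r$ is small and $|y|\le\varrho=\varrho(r)$, then $F\ge\max(y_1,0)-\beta y_1+y_1^2\ge-\beta_-^2$.

To treat $|y|\ge\varrho$, first let $\tau\in[0,\tau_0]$. For small $r$ we have $(0,z(\tau)]\subset\Omega$, and $|z(\tau)-y'|^2\ge r^2+(1-Cr)|y'|^2$ for $y'\in\Gamma$. Thus $0$ is the only point of $\Gamma$ nearest to $z(\tau)$. It follows that $F(y,\tau)\ge0$, with equality only if $y\in[0,z(\tau)]$, that is, $y=0$. By compactness, $F>0$ for $|y|\ge\varrho$ and complex $\tau$ near $[0,\tau_0]$. This proves \eqref{phase}.

Since $\E_{w_0}(z(0))\le r$, along a further subsequence there are real vectors $b_\lambda\to0$ with $|w_0(z(0)+b_\lambda)|\ge e^{-\mu(r+o(1))}$. The representation
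\[
w_0(z)=\frac12\int_{\partial\Omega}\Big(E_\lambda(y,z)\frac gm-\partial_{\nu_y}E_\lambda(y,z)w_0\Big)dS_y
\]
extends $w_0$ holomorphically to a complex neighborhood of the arc $z([0,\tau_0])$. After shrinking $O$, the function
\[
H(\tau)=\mu^{-1}\log\big|e^{\lambda r}w_0(z(\tau)+b_\lambda)\big|
\]
is therefore subharmonic in $O$, and $H(0)\ge-o(1)$. By \eqref{bvp}, $e^{\mu d_e}w_0$ is bounded in $L^2(\partial\Omega)$. So \eqref{phase} gives $H\le\beta_-^2+o(1)$ uniformly in $O$. Since $\E_{w_0}(z(\tau_0))>r$, we also have $H\le-c$ on an interval $J=[\tau_1,\tau_0]$ with $0<\tau_1<\tau_0$.

Let $O^+=O\cap\{\beta>0\}$, and let $\vartheta$ be the harmonic measure of $J$ in the domain $O^+\setminus J$. The maximum principle gives $H\le-c\vartheta+o(1)$ there. By Hopf's lemma, $\vartheta\ge c\beta$ near $0$ in $O^+$. Hence $H\le-c\beta_++\beta_-^2+o(1)$ in a fixed disc about $0$. The mean of $-c\beta_++\beta_-^2$ over a small circle about $0$ is negative. This contradicts $H(0)\ge-o(1)$.\eop

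For the second part we use two classical results.
\begin{itemize}
\item The theorem of Ahlfors and Heins \cite{AH,H}. Let $H\not\equiv-\infty$ be subharmonic and non-positive in $\re z>0$, and let $\alpha=\sup H(z)/\re z$. Then $H(t)/t\to\alpha$ as $t\to+\infty$ outside a set of finite logarithmic measure.
\item The Holmgren--John theorem \cite[Chapter 3]{KKL}. If a solution of the wave equation in $\R\times\Omega$ vanishes in $(-\infty,t_1)\times B$, where $B\subset\Omega$ is open, then it vanishes where $t<t_1-\dist_\Omega(z,B)$. Here $\dist_\Omega$ is measured along paths in $\Omega$.
\end{itemize}

\pf{Proof of (2) of Proposition \ref{P3}}The function $\hat h(z)=\int_0^Te^{-zt}h\,dt$ is bounded for $\re z>0$. For $H=\log|\hat h|-C$ we have $\alpha>-T$, since otherwise $h=0$ by the Paley--Wiener theorem. Hence (F.1) holds for real $\lambda$ outside a set of finite logarithmic measure.

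Let $v$ solve $Pv=0$ in $\Omega$ with $\partial_\nu v=\phi$. Then $|w_0|=|v|/\|\phi\|_{L^2}$, and $v$ is holomorphic in the half-plane $\mu>0$. For $\mu\ge1$, \eqref{agmon} with $\psi=0$ gives $\|v\|_{H^1}\le C|\lambda|$. With $\psi=(1-\mu^{-1})d$ it then gives $\|e^{\mu d}v\|_{L^2}\le C$. Put $B=B(x,\varrho)$ and $t_1=d(x)-\varrho=\min_{\overline B}d$. The function $H=\log\|v\|_{L^2(B)}+t_1\mu-C$ is subharmonic and non-positive for $\mu>1$. By the theorem of Ahlfors and Heins, it suffices to show that $\sup H/(\mu-1)=0$.

If not, $\|v\|_{L^2(B)}\le Ce^{-(t_1+2\eps)\mu}$ for $\mu>1$ and some $\eps>0$. The continuous $H^1(\Omega)$-valued function
\[
\mathcal V(t)=\frac1{2\pi i}\int_{\re\lambda=1}e^{\lambda t}\lambda^{-3}v\,d\lambda
\]
is a weak solution of the wave equation with $\partial_\nu\mathcal V=t^2\phi/2$ for $t>0$. Moving the contour to the right shows that $\mathcal V=0$ in $(-\infty,t_1+2\eps)\times B$. Let $y\in\Gamma$ be the starting point of a shortest path to $x$. By the Holmgren--John theorem, $\mathcal V$ vanishes near $y$ for $t<\eps$. So $\phi=0$ near $y$, contrary to $y\in\Gamma$.\eop

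\section{Examples}\label{S7}

\noindent(1) \emph{The ball is needed.} Let $\Omega$ and $D$ be balls centered at $0$, $\rho=0$ and $f=y_1$. Theorem \ref{T1} applies at every $p$. By symmetry, however, $I(\lambda,p)=0$ for all $\lambda$ when $p_1=0$.

\vskip6pt\noindent(2) \emph{Condition (G.2) is needed.} Let $\Omega=B(0,1)$, $\rho=0$, $p=(0,0,2)$ and $f=1_\Gamma$, where $\Gamma$ consists of the two caps $\Gamma^\pm=\{y\in\partial\Omega:\pm y_3\ge c_0\}$. Let $D\subset\{x_3<0\}$ be smooth and convex, with $\partial D$ containing an open disc $S\subset\{x_3=0\}$ centered at $0$. Take $c_0<1$ so close to $1$ that all segments from $\Gamma^-$ to $p$ cross $S$. Then $l(p)=\dist(p,\Gamma^-)$, and every minimizer lies on such a segment. Put
\[
\psi(z)=\min_{\xi\in\partial D\setminus S}\big(d(\xi)+\dist_G(\xi,z)\big),\qquad\tilde l=\min_{y\in\partial\Omega}\big(\psi(y)+|y-p|\big),
\]
where $\dist_G$ is measured in $\overline G$. Then $\tilde l>l(p)$. Indeed, equality would require a minimizer $\xi\notin S$ with $[\xi,p]\cap D=\emptyset$, whereas this segment reaches $S$ from below.

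Since $w_0$ is even in $x_3$, the boundary data of $w-w_0$ vanish on $\partial\Omega\cup S$. On the rest of $\partial D$ they are $O(\mu^Ce^{-\mu d})$. Moreover $2W(q)=\int_{\partial\Omega}\partial_{\nu_y}E_\lambda(y,q)(w-w_0)dS_y$ outside $\overline\Omega$. By \eqref{bvp}, the upper limit in \eqref{main} is at most $r-\tilde l<r-l(p)$, although (F.1), (F.2) and (G.1) hold.

\vskip6pt\noindent(3) \emph{The first inequality in (F.2) is needed.} Fix any $\Omega$, $D$, $\rho$, $p$ and $r$, and let $\Lambda$ be the set of large integers. By \cite{FR}, there are $h_j\in L^2(0,T)$ with $\int_0^Te^{-k^2t}h_j\,dt=\delta_{jk}$ and $\|h_j\|_{L^2}\le Ce^{Cj}$. For fixed $\lambda=j$, the map from the boundary data to $W|_{\overline{B(p,r)}}$ is compact from $L^2(\partial\Omega)$ to the continuous functions. There is a weakly null sequence of functions with values $\pm1$. So we can choose data $\phi_j$ with $|\phi_j|=1$ for which $|W|\le e^{-j^2}$ on this ball.

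Put $f=\sum_j2^{-j}\|h_j\|_{L^2}^{-1}h_j\phi_j$. Then $g(\cdot;j)=2^{-j}\|h_j\|_{L^2}^{-1}\phi_j$. Hence $\Gamma=\partial\Omega$, and (F.1) and the second inequality in (F.2) hold. By \eqref{dec}, the limit in \eqref{main} is $-\infty$.

\appendix
\section{The Carleman estimate for $C^2$ weights}

We prove Lemma \ref{carl}. First let $\Phi$ be smooth, and put $h=\mu^{-1}$ and $\gamma={\rm Im}\,\lambda/\mu$. Write $h^2e^{\mu\Phi}Pe^{-\mu\Phi}=P_1+iP_2$ with $P_1$ and $P_2$ formally self-adjoint. Their semiclassical principal symbols are
\[
p_1=|\eta|^2-|\nabla\Phi|^2+1-\gamma^2,\qquad p_2=2\eta\cdot\nabla\Phi+2\gamma,
\]
and $\{p_1,p_2\}$ is four times the left side of \eqref{pc}. Hence $N(p_1^2+p_2^2)+\{p_1,p_2\}\ge c(1+|\eta|)^4$ near $K$ if $N$ is large. For $\varphi=e^{\mu\Phi}v$ and small $h$, G\aa rding's inequality gives
\begin{align*}
\|(P_1+iP_2)\varphi\|^2&\ge h\Big(N\|P_1\varphi\|^2+N\|P_2\varphi\|^2+h^{-1}(i[P_1,P_2]\varphi,\varphi)\Big)\\
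&\ge ch\big(\|\varphi\|^2+h^2\|\nabla\varphi\|^2\big).
\end{align*}
This is the desired estimate. The constants are uniform in $\gamma$ and over compact families of smooth Carleman weights.

Now let $\Phi$ be $C^2$. Condition \eqref{pc} is stable under small $C^2$ perturbations. So the second order Taylor polynomials $T_z$ of $\Phi$, $z\in K$, satisfy the estimate uniformly on balls $B(z,r_0)$ of a fixed radius. Cover $K$, with bounded overlap, by balls $B(z_j,\varrho)$ with $z_j\in K$ and $\varrho=M\mu^{-1/2}$. Take a subordinate partition of unity $\chi_j$ with $|\nabla^k\chi_j|\le C\varrho^{-k}$ for $k\le2$. For fixed $M$, $\mu|\Phi-T_{z_j}|\to0$ uniformly on these balls. Applying the estimate to each $\chi_jv$ and summing, we obtain for large $\mu$
\[
\mu\|v\|_{\Phi,\R^3}^2\le C\|e^{\mu\Phi}Pv\|_{L^2}^2+CM^{-2}\mu\|v\|^2_{\Phi,\R^3},
\]
with $C$ independent of $M$. The last term is absorbed when $M$ is large.\eop

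\end{document}
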